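\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dia}{\diamondsuit}
\newcommand{\uhr}{\mathord{\upharpoonright}}
\newcommand{\lex}{<_{\mathrm{lex}}}
\DeclareMathOperator{\RO}{RO}
\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Souslin algebra embeddings and a unique Souslin line}
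\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that both extremes occur in the Schr\"oder-Bernstein problem for Souslin algebras.

In the first part we obtain, from one suitably uniform $\kappa$-Souslin tree, $2^\kappa$ homogeneous $\kappa$-Souslin algebras which are pairwise bi-embeddable and non-isomorphic. Such a tree exists under the diamond principle.

In the second part we prove it consistent with ZFC that there is exactly one Souslin line up to isomorphism. In the same model there is exactly one Souslin algebra with $\aleph_1$ complete generators. So the Schr\"oder-Bernstein Theorem can hold although a homogeneous Souslin algebra exists.
\end{abstract}
\maketitle

\section*{Introduction}

A class of complete Boolean algebras has the \emph{Schr\"oder-Bernstein Property} if any two members that embed regularly into each other are isomorphic. Scharfenberger-Fabian \cite[Section 7]{SAE} showed that it fails for homogeneous $\mu^+$-Souslin algebras if $\mu^{<\mu}=\mu$ and $\dia_{\mu^+}(\CF_\mu)$ hold, by constructing one bi-embeddable and non-isomorphic pair. One may ask how badly the property can fail, and whether the mere existence of a homogeneous Souslin algebra makes it fail. Part 1 answers the first question.

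\begin{thmA}
Let $\kappa$ be regular and uncountable. If there is a tail-uniform $\kappa$-Souslin tree (Definition \ref{defi:tail}), then there are $2^\kappa$ homogeneous $\kappa$-Souslin algebras which are pairwise bi-embeddable and non-isomorphic.
\end{thmA}

The number $2^\kappa$ is the largest possible. The hypothesis follows from the one used in \cite{SAE}, and in $L$ it holds at every $\kappa$ at which there is a Souslin tree. The answer to the second question is negative. This follows from our main result, proved in Part 2, which gives the model asked for in the concluding remarks of \cite{SAE}.

\begin{thmB}
If ZFC is consistent, then so is ZFC together with the following statements.
\begin{enumerate}[a)]
\item Up to isomorphism there is exactly one Souslin line.
\item Any two normal $\aleph_0$-splitting Souslin trees are isomorphic.
\item Up to isomorphism there is exactly one Souslin algebra which is completely generated by $\aleph_1$ elements. It is homogeneous.
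\end{enumerate}
\end{thmB}

Theorem B also repairs the independence theorem of \cite[Section 7]{SAE}. In the version cited here, the consistency of the Schr\"oder-Bernstein Property with the existence of a Souslin tree is deduced from a model with a free Souslin tree. Proposition \ref{prp:free} shows that the property fails in every such model.

The closest earlier result known to us is Scharfenberger-Fabian's $\dia^+$-construction of a Souslin algebra all of whose maximal chains are isomorphic \cite{CH}. This gives uniqueness among the lines that come from one algebra. Abraham and Shelah \cite{AS85,AS93} kill all Souslin trees which get no branch from the derived trees of one free tree, but infinitely many types survive. Krueger \cite{Kr} keeps a Souslin tree while making all normal Aronszajn trees without Souslin subtrees club isomorphic.

To prove Theorem B we start with a free Souslin tree $T$ and iterate two forcings. One specializes a tree, following the plan of Abraham and Shelah. The other adds an isomorphism between $T$ and another Souslin tree by countable approximations. Krueger and Stejskalov\'a \cite{KS} added automorphisms to a free tree in this way while keeping it Souslin, and our use of forests is related to their notion of separation. Our difficulty is that $T$ stops being free at the first step, and that the trees to be handled later are not known in advance. The new ingredient is a weakening of freeness, introduced in Section \ref{sec:good}, which suffices for adding isomorphisms and survives the whole iteration.

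\section{Preliminaries}

For undefined notions see \cite{Je,Ko}, and for proper forcing see \cite{Ab}. Subalgebras and embeddings are always complete.

\subsection{Souslin lines, trees and algebras}

A \emph{Souslin line} is a Dedekind complete, dense, c.c.c.\ linear order without endpoints in which no non-empty open interval is separable. Without these normalizations uniqueness would fail trivially. Such a line exists if and only if there is a Souslin tree.

Let $\kappa$ be regular and uncountable. A \emph{$\kappa$-tree} has height $\kappa$ and levels of size $<\kappa$, and we require every node to have extensions on all higher levels. A \emph{subtree} is a downward closed subset which is again a $\kappa$-tree. We write $S_\alpha$ for the $\alpha$th level, $S\uhr C$ for the restriction to the levels in $C$, and $S(s)$ for the \emph{cone} of nodes above $s$. The levelwise product of trees is denoted by $\otimes$, and $S^n$ is the $n$th power. A Souslin tree is \emph{free} if every finite product of cones above distinct nodes of one level is Souslin. Under $\dia$ there is a normal, $\aleph_0$-splitting, free Souslin tree (Jensen; see \cite[Section 2.1]{AS93}).

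As in \cite{SAE}, a \emph{$\kappa$-Souslin algebra} is always assumed to be completely generated by $\kappa$ elements. Thus it is of the form $\RO S$ for a normal $\kappa$-Souslin tree $S$, and there are at most $2^\kappa$ isomorphism types. An algebra is \emph{homogeneous} if it is isomorphic to all its non-trivial relative algebras.

Every dense open subset of a $\kappa$-Souslin tree contains a whole level. This has the following standard consequences.

\begin{lm}\label{lm:subtree}
Let $S$ be a $\kappa$-Souslin tree.
\begin{enumerate}[a)]
\item Every downward closed subset of $S$ of size $\kappa$ contains a cone.
\item Let $\dot\tau$ be an $S$-name for a cofinal branch through a $\kappa$-tree of sequences. For club many $\gamma$, each node of $S_\gamma$ decides the node of $\dot\tau$ on level $\gamma$.
\end{enumerate}
\end{lm}

\subsection{Countable models}

The letter $M$ denotes a countable elementary submodel of a large $H_\theta$. We put $\delta=M\cap\omega_1$ and let $N$ be the transitive collapse of $M$. The nodes of our $\omega_1$-trees are sequences of rationals or finite tuples of such sequences, so a tree $S\in M$ collapses to $S\uhr\delta$. A sequence or tuple $x$ of height $\delta$ \emph{runs through} $S$ if $x\uhr\gamma\in S$ for all $\gamma<\delta$. We do not require $x\in S$. It is \emph{generic} for $S$ (over $M$) if moreover this branch meets every dense subset of $S$ lying in $M$. In that case $N[x]$ is a generic extension of $N$.

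\begin{lm}\label{lm:generic}
\begin{enumerate}[a)]
\item Whatever runs through a Souslin tree $S\in M$ is generic for $S$. Conversely, if $S\in M$ and all nodes of $S_\delta$ are generic, then $S$ has no uncountable antichain.
\item Let $(x_0,\dots,x_m)$ be generic for a product of trees in $M$, and let $y_i\in N[x_i]$ be generic for $R_i\in M$. Then $y_0$ is generic over $N[x_1,\dots,x_m]$, and $(y_0,\dots,y_m)$ is generic for $R_0\otimes\dots\otimes R_m$.
\end{enumerate}
\end{lm}
\begin{proof}
Part a) follows by elementarity. In b), the tuple $(x_1,\dots,x_m)$ is generic over $N[x_0]$ and hence over $N[y_0]$. Apply the product lemma, and replace one coordinate at a time.
\end{proof}

\part{Many bi-embeddable Souslin algebras}

\section{Failures of the Schr\"oder-Bernstein Property}

\subsection{Tail-uniform trees}

If $s$ and $t$ are sequences and $s$ is not longer than $t$, then $s*t$ denotes the result of overwriting the beginning of $t$ with $s$.

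\begin{defi}\label{defi:tail}
A $\kappa$-tree $T$ of sequences, closed under initial segments, is \emph{tail-uniform} if
\begin{enumerate}[i)]
\item $s*t\in T$ for all $s,t\in T$ with $\hgt s\le\hgt t$, and
\item for stationarily many limit $\alpha<\kappa$, any two nodes of $T_\alpha$ agree on a final segment of $\alpha$.
\end{enumerate}
\end{defi}

\begin{expl}
Condition i) is known as uniform homogeneity, and ii) holds in every coherent tree. If $V=L$, then there is a coherent and uniformly homogeneous $\kappa$-Souslin tree for every regular uncountable $\kappa$ that is not weakly compact; see \cite{BR} and \cite[Section 5]{RYY}.

If $\kappa=\mu^+$, $\mu^{<\mu}=\mu$ and $\dia_\kappa(\CF_\mu)$ hold, then the classical construction of a homogeneous Souslin tree $T\subseteq{}^{<\kappa}2$ gives an example. On successor levels and on limit levels of cofinality $<\mu$ take all possible nodes. If $\alpha$ has cofinality $\mu$, put $T_\alpha=\{s*b\mid s\in T\uhr\alpha\}$ for one cofinal branch $b$ of $T\uhr\alpha$. If the $\dia$-sequence predicts a maximal antichain, then every $s*b$ has to pass through it. Such a $b$ is found in $\mu$ steps, one for each $s$: lengthen the current approximation $b'$ beyond $\hgt s$, extend $s*b'$ to a node $w$ above a member of the antichain, and continue with $b'*w$.
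\end{expl}

Our subalgebras are represented by equivalence relations on a tree, as in \cite[Section 2]{SAE}.

\begin{thm}\label{thm:many}
Let $T$ be a tail-uniform $\kappa$-Souslin tree. There are homogeneous Souslin subalgebras $\A_k$ of $\RO T$, for $k:\kappa\to\Z$, such that
\begin{enumerate}[a)]
\item $\A_k\subseteq\A_{k'}$ whenever $k\le k'$ pointwise, and
\item $\A_k\cong\A_{k'}$ if and only if $k-k'$ is eventually constant.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\Sigma_\gamma=\{t(\gamma)\mid t\in T_{\gamma+1}\}$ and $\lambda_\gamma=|\Sigma_\gamma|$. By i), the entry of a node at $\gamma$ may be replaced by any other member of $\Sigma_\gamma$. As $T$ has no cofinal branch, $\lambda_\gamma\ge2$ unboundedly often. After cutting the nodes into blocks along a sufficiently sparse club, we may therefore assume $\lambda_\gamma\ge|T_\gamma|+\aleph_0$. Then $|T_{\gamma+1}|=\lambda_\gamma$. Identify $\Sigma_\gamma$ with $\Z\times Y_\gamma$, where $Y_\gamma$ is the set of finitely supported functions $\Z\to\lambda_\gamma$, and write $t(\gamma)=(z^t_\gamma,y^t_\gamma)$.

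We define $\ell:T\to\Z$ such that $\ell(\varnothing)=0$, $\ell(t^\frown(z,y))=\ell(t)+z$ and
\begin{equation}\label{eq:cocycle}
\ell(s*t)-\ell(t)=\ell(s)-\ell(t\uhr\hgt s).
\end{equation}
On a limit level choose one representative from each class of eventually equal nodes. If $r$ represents $t$, put $\ell(t)=\ell(t\uhr\beta)-\ell(r\uhr\beta)$ for all large $\beta$. By \eqref{eq:cocycle} for the lower levels this does not depend on $\beta$, and \eqref{eq:cocycle} persists.

For $t,t'\in T_\alpha$ let $t\equiv_k t'$ if for all $\gamma<\alpha$
$$\ell(t\uhr\gamma)=\ell(t'\uhr\gamma),\qquad z^t_\gamma=z^{t'}_\gamma,\qquad y^t_\gamma(m)=y^{t'}_\gamma(m)\ \text{ for }m<\ell(t\uhr\gamma)+k(\gamma).$$
Let $[t]_k\in\RO T$ be the sum of the class of $t$, and let $\A_k^\alpha$ be the complete subalgebra with atoms $[t]_k$, $t\in T_\alpha$. These algebras increase with $\alpha$. Their union $\A_k$ is complete by the chain condition, and it is atomless because each class splits on the next level. Part a) is clear.

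By i), all nodes $s\in T_\beta$ have the same tree of tails $\{u\mid s^\frown u\in T\}$. By \eqref{eq:cocycle}, the number $\ell(s^\frown u)-\ell(s)$ depends only on $u$. Using it in place of $\ell$, define a subalgebra $\C^\beta_k$ of the regular open algebra of this tree just as $\A_k$ was defined. It depends only on the values of $k$ from $\beta$ on. On a successor level $\beta$ the function $\ell$ is constant on classes, and so
$$\A_k\uhr[s]_k\cong\C^\beta_{k+\ell(s)}\qquad(s\in T_\beta).$$
Below a non-zero $a\in\A_k^\gamma$ there are, for each $n\in\Z$, exactly $\lambda_\gamma$ atoms $[s]_k$ with $s\in T_{\gamma+1}$ and $\ell(s)=n$. Hence
$$\A_k\uhr a\cong\prod_{n\in\Z}\bigl(\C^{\gamma+1}_{k+n}\bigr)^{\lambda_\gamma}.$$
The right hand side does not depend on $a$, so $\A_k$ is homogeneous. It is also unchanged if a constant is added to $k$ or if $k$ is altered below $\gamma$. This proves one direction of b).

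Conversely, let $h:\A_k\to\A_{k'}$ be an isomorphism. For limit $\alpha$, the algebra $\A^\alpha_k$ is completely generated by the atoms of the earlier ones. So $h$ maps $\A^\alpha_k$ onto $\A^\alpha_{k'}$ for all $\alpha$ in a club $C$. For $\alpha\in C$ as in ii), pick $t_\alpha\in T_\alpha$ and $s_\alpha\in T\uhr\alpha$ with $h([t_\alpha]_k)=[s_\alpha*t_\alpha]_{k'}$. By Fodor's Lemma, $\kappa$ many of the $s_\alpha$ equal one node $s$. By Lemma \ref{lm:subtree}, the downward closure of the corresponding $t_\alpha$ contains a cone $T(t)$, and we may take $\hgt t\ge\hgt s$. Thus
$$h([w]_k)=[s*w]_{k'}\qquad\text{for all }w\in T(t)\text{ with }\hgt w\in C.$$
Put $d=\ell(s*t)-\ell(t)$. Given $\gamma\ge\hgt t$ and $m\in\Z$, take such a $w$ of height $>\gamma$, and let $w'$ result from changing the single value $y^w_\gamma(m)$. By \eqref{eq:cocycle} this changes no value of $\ell$. So $w\equiv_kw'$ holds exactly if $m\ge\ell(w\uhr\gamma)+k(\gamma)$, while $s*w\equiv_{k'}s*w'$ holds exactly if $m\ge\ell(w\uhr\gamma)+d+k'(\gamma)$. The two conditions are equivalent for every $m$, so $k(\gamma)-k'(\gamma)=d$.
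\end{proof}

\begin{proof}[Proof of Theorem A]
For $k:\kappa\to\{0,1\}$ we have $\A_0\subseteq\A_k\subseteq\A_1\cong\A_0$, so these algebras are pairwise bi-embeddable. Split $\kappa$ into $\kappa$ unbounded pieces. The $2^\kappa$ functions $k$ which are constant on each piece and vanish on the first one give pairwise non-isomorphic algebras.
\end{proof}

\subsection{Free trees}

\begin{prp}\label{prp:free}
If there is a free Souslin tree $R$, then there are $2^{\aleph_0}$ pairwise bi-embeddable and non-isomorphic $\aleph_1$-Souslin algebras. Each is a countable product of algebras of derived trees of $R$.
\end{prp}
\begin{proof}
Take distinct nodes $s_0,s_1,\dots$ on one level and let $\D_n=\RO(R(s_0)\otimes\dots\otimes R(s_n))$. We regard $\D_m$ as a subalgebra of $\D_n$ for $m\le n$. For infinite $I\subseteq\omega$ with $0\in I$ put $\B_I=\prod_{n\in I}\D_n$. Given two such sets, there is a surjection $g:J\to I$ with $g(n)\le n$, and $x\mapsto(x_{g(n)})_{n\in J}$ embeds $\B_I$ into $\B_J$. By freeness, every cone of $R$ disjoint from the $n+1$ generic branches stays Souslin after forcing with $\D_n$. So $\D_n$ forces that $R$ has exactly $n+1$ cofinal branches, and $\B_I$ determines $I$.
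\end{proof}

\part{A model with a unique Souslin line}

\section{Ordered trees}

The two lemmata of this section are classical in substance and go back to Kurepa.

\begin{defi}
A \emph{$\Q$-tree} is an $\omega_1$-tree $U\subseteq{}^{<\omega_1}\Q$, closed under initial segments, such that $u^\frown a\in U$ for all $u\in U$ and $a\in\Q$. It carries the lexicographic order $\lex$, in which a node precedes its extensions. Isomorphisms of $\Q$-trees have to preserve both $\subseteq$ and $\lex$.
\end{defi}

Every normal $\aleph_0$-splitting $\omega_1$-tree is tree isomorphic to a $\Q$-tree. Every Souslin tree with a root and unique limits has such a restriction to a club.

\begin{lm}\label{lm:line}
Every Souslin line $L$ is isomorphic to the Dedekind completion of $(U\setminus\{\varnothing\},\lex)$ for some Souslin $\Q$-tree $U$.
\end{lm}
\begin{proof}
We build $U$ together with open intervals $I_u$, starting with $I_\varnothing=L$. Given $I_u$, take a maximal family of pairwise disjoint intervals $[x,y]\subseteq I_u$ with $x<y$. It has order type $\Q$ and its union is dense in $I_u$. Let the $I_{u^\frown a}$ be the interiors of its members, in increasing order. A sequence $u$ of limit length enters $U$ if its proper initial segments are in $U$ and the intersection of their intervals has non-empty interior, which becomes $I_u$.

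The intervals of each level have dense union. At a limit level this holds because every open interval, being non-separable, has an open subinterval avoiding all earlier endpoints, and this subinterval lies inside one interval of each earlier level. So $U$ is a $\Q$-tree. It is Souslin because incomparable nodes have disjoint intervals. Between two intervals of one level lies a third. Hence a non-empty open interval containing no $I_u$ would meet exactly one of them on each level and would yield a cofinal branch. So the left endpoints of the $I_u$, $u\ne\varnothing$, are dense in $L$. They are ordered according to $\lex$.
\end{proof}

For $\Q$-trees $T$ and $U$ let $\Iso(T,U)$ be the set of isomorphisms $p:T\uhr(\alpha+1)\to U\uhr(\alpha+1)$ with $\alpha<\omega_1$, ordered by reverse inclusion. We put $\hgt p=\alpha$.

\begin{lm}[Extension Lemma]\label{lm:ext}
Let $p\in\Iso(T,U)$ have height $\alpha\le\beta<\omega_1$. Let finitely many pairs $(s_i,u_i)\in T_\beta\times U_\beta$ be given such that the $s_i\uhr\alpha$ are pairwise distinct and $p(s_i\uhr\alpha)=u_i\uhr\alpha$. Then some $p'\le p$ of height $\beta$ maps each $s_i$ to $u_i$.
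\end{lm}
\begin{proof}
Go back and forth through the finite partial maps $g:T_\beta\to U_\beta$ which cohere with $p$ and preserve $\lex$ and the place $\Delta$ of first difference. Start with $s_i\mapsto u_i$. Suppose that $s$ is to be added to the domain. If no member of the domain extends $s\uhr\alpha$, map $s$ to any node above $p(s\uhr\alpha)$. Otherwise let $\gamma\ge\alpha$ be the largest value of $\Delta(s,s')$ for $s'$ in the domain. The images of the $s'$ attaining it share an initial segment $v\in U_\gamma$. Choose $a\in\Q$ placed among the numbers $g(s')(\gamma)$ as $s(\gamma)$ is placed among the $s'(\gamma)$, and map $s$ to a node above $v^\frown a$. The resulting bijection $T_\beta\to U_\beta$ induces $p'$.
\end{proof}

In particular $\Iso(T,U)$ adds an isomorphism from $T$ onto $U$. Since any two conditions are comparable or incompatible, and each has several extensions to the next level, the forcing is separative.

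\section{Thin trees and good models}\label{sec:good}

From now on $T$ is a fixed Souslin $\Q$-tree, and all models $M$ contain $T$.

\begin{defi}
A \emph{thin tree} is a Souslin subtree $R$ of some $T^n$, $n\ge1$, such that none of the sets $\{(r_i,r_j)\mid\bar r\in R\}$ with $i,j<n$ contains a cone of $T^2$.
\end{defi}

The tree $T$ is thin. If $R$ is thin, then so is every tree obtained by deleting, permuting or repeating coordinates, and so is the tree $R[\bar r]$ of all nodes comparable with a given $\bar r\in R$. A thin tree stays thin in any extension in which it and $T$ are Souslin.

\begin{defi}
The model $M$ is \emph{good} if $T_\delta$ has a partition into \emph{classes} such that:
\begin{enumerate}[(G1)]
\item Every finite tuple from one class runs through a thin tree in $M$.
\item If $\bar x_0,\dots,\bar x_m$ are finite tuples from distinct classes, and $\bar x_i$ runs through the Souslin tree $R_i\in M$, then $(\bar x_0,\dots,\bar x_m)$ is generic for $R_0\otimes\dots\otimes R_m$.
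\item For every $t\in T\cap M$, infinitely many classes contain a node above $t$.
\end{enumerate}
\end{defi}

\begin{rem}\label{rem:good}
\begin{enumerate}
\item If $T$ is free, then every $M$ is good, the classes being the singletons.
\item By Lemma \ref{lm:generic}, it suffices to check (G2) for some tuples containing the given ones and for one choice of the trees.
\item Two nodes lie in different classes if and only if they form a generic pair for $T^2$. So the partition is unique. Moreover, if $R\in M$ is thin, then the coordinates of any node of $R_\delta$ lie in one class.
\item For finite $X\subseteq T_\delta$ we have a generic extension $N[X]$ of $N$.
\end{enumerate}
\end{rem}

\begin{defi}
A Souslin $\Q$-tree $U$ is \emph{covered} if for every $u\in U$ some thin tree forces that $U$ has a cofinal branch through $u$.
\end{defi}

\begin{lm}\label{lm:classes}
Let $M$ be good.
\begin{enumerate}[a)]
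\item If $R\in M$ is thin, then $R_\delta$ has nodes in infinitely many classes.
\item Let $U\in M$ be covered. For each $u\in U_\delta$ there is exactly one class $K$, called \emph{the class of $u$}, such that $u\in N[X]$ for some finite $X\subseteq K$. Above every $v\in U\cap M$ there are nodes of $U_\delta$ of infinitely many classes.
\end{enumerate}
\end{lm}
\begin{proof}
a) By Lemma \ref{lm:subtree}, the projection of $R$ to its first coordinate contains a cone $T(t)$ with $t\in M$. Apply (G3).

b) Let $R$ be thin and $\dot\tau$ an $R$-name for a cofinal branch through $U$. The nodes that some condition forces into $\dot\tau$ form an uncountable downward closed set, which contains a cone. As $U$ is covered, the roots of such cones are dense in $U$. So a given $u\in U_\delta$ lies in such a cone for some $R,\dot\tau\in M$. Let $\bar r\in R_\delta$ lie below a condition forcing $u\in\dot\tau$. As $\bar r$ decides $\dot\tau$ up to level $\delta$, we have $u\in N[\bar r]$. The class is unique because $u\notin N$, while two mutually generic extensions of $N$ have no new subset of $N$ in common.

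For the last claim take $R,\dot\tau\in M$ such that $R$ forces $v\in\dot\tau$. Each $\bar r\in R_\delta$ determines a node of $U_\delta\cap N[\bar r]$ above $v$. Apply a).
\end{proof}

\section{The iterands}

For a tree $W$ let $\Sp(W)$ be the set of finite partial functions $W\to\omega$ which are injective on chains, ordered by reverse inclusion. This forcing is separative and makes $W$ special. It is c.c.c.\ if $W$ is Aronszajn \cite{BMR}.

\begin{defi}
A forcing is \emph{admissible} if it is trivial, or is $\Iso(T,U)$ for a covered tree $U$, or is $\Sp(W)$ for a cone $W$ of a $\Q$-tree such that no condition in a finite product of thin trees forces $W$ to have a cofinal branch.
\end{defi}

\begin{lm}[Step Lemma]\label{lm:step}
Let $M$ be good, $P\in M$ admissible, $p\in P\cap M$ and $F\subseteq T_\delta$ finite. Then there is an $(M,P)$-generic $q\le p$ which forces:
\begin{enumerate}
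\item Every thin tree in $M$, in particular $T$, is still Souslin.
\item $M[\dot G]$ is good.
\item Members of $F$ that lie in different classes for $M$ lie in different classes for $M[\dot G]$.
\end{enumerate}
\end{lm}

The proof takes up the rest of this section.

\subsection{Specializing a tree}

Let $P=\Sp(W)$ and $q=p$, and let $G$ be $P$-generic. Consider tuples $\bar x_0,\dots,\bar x_m$ from distinct classes which run through thin trees $R_i\in M$. Put $\bar x=(\bar x_0,\dots,\bar x_m)$ and $\Pi=R_0\otimes\dots\otimes R_m$.

By (G2) and Lemma \ref{lm:classes}.a), applied to the trees $R_i[\bar r_i]$, every node of $\Pi\cap M$ lies below a generic node of $\Pi_\delta$. By elementarity, $\Pi$ adds no $\omega$-sequences. By admissibility, $W\cap M$ is therefore Aronszajn in $N[\bar x]$. So every maximal antichain of $P\cap M$ in $N[\bar x]$ is countable there. It thus belongs to $N$ and is met by $G$. Hence $G\cap M$ is generic over $N[\bar x]$, and $\bar x$ is generic for $\Pi$ over $M[G]$.

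The case $m=0$ gives (1) by Lemma \ref{lm:generic}.a). It follows that the old partition witnesses that $M[G]$ is good.

\subsection{Adding an isomorphism: the generic condition}

Let $P=\Iso(T,U)$. A \emph{link} is a pair $(s,u)\in T_\delta\times U_\delta$. We regard it as an edge from the class of $s$ to the class of $u$. A set of links is a \emph{forest} if the resulting undirected graph has no loops, parallel edges or cycles.

For a finite set $g$ of links let $P_g$ consist of those $r\in P\cap M$ for which, with $\alpha=\hgt r$, the nodes $s\uhr\alpha$ for $(s,u)\in g$ are pairwise distinct and satisfy $r(s\uhr\alpha)=u\uhr\alpha$. By the Extension Lemma, each member of $P_g$ extends within $P_g$ to every greater height below $\delta$.

A \emph{configuration} is a pair $c=(X,g)$, where $X\subseteq T_\delta$ is finite and $g$ is a finite forest such that for each $(s,u)\in g$ we have $s\in X$ and $u\in N[X\cap K]$, with $K$ the class of $u$. Its \emph{vertices} are the classes that meet $X$. We write $(X,g)\sqsubseteq(X',g')$ if $X\subseteq X'$, $g\subseteq g'$, and vertices of $(X,g)$ that are connected in $g'$ are already connected in $g$. This relation is transitive.

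\begin{lm}\label{lm:forest}
If $(X,g)\sqsubseteq(X',g')$ and $D\in N[X]$ is dense open in $P_g$, then $D\cap P_{g'}$ is dense open in $P_{g'}$.
\end{lm}
\begin{proof}
Each component of $(X',g')$ contains at most one component of $(X,g)$. Work outwards from it, or from any vertex if there is none. This lists $g'\setminus g$ as $e_1,\dots,e_m$ in such a way that $e_l$ has an endpoint $K_l$ which is disjoint from $X$ and is not an endpoint of an earlier $e_i$. Put $g_l=g\cup\{e_1,\dots,e_l\}$. We show by induction that $D\cap P_{g_l}$ is dense in $P_{g_l}$; it is clearly open.

Let $e_l=(s,u)$ and assume that $K_l$ is the class of $u$. The other case is symmetric. The model $N'=N[X'\setminus K_l]$ contains $D$, $g_{l-1}$ and $s$. By (G2) and Lemma \ref{lm:generic}, $u$ is generic for $U$ over $N'$. Given $r\in P_{g_l}$, consider
$$E=\{r'(s\uhr\hgt r')\mid r'\le r,\ r'\in D\cap P_{g_{l-1}}\}\in N'.$$
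This set is dense above $u\uhr\hgt r$ in $U\cap M$. Indeed, for any $v\in U\cap M$ above this node, the Extension Lemma gives an extension of $r$ in $P_{g_{l-1}}$ that maps $s\uhr\hgt v$ to $v$, and this condition extends further into $D\cap P_{g_{l-1}}$. So $u$ extends a member of $E$. The corresponding $r'$ lies in $D\cap P_{g_l}$.
\end{proof}

We now construct configurations $c_n=(X_n,g_n)$, increasing under $\sqsubseteq$, and descending conditions $p_n\in P_{g_n}$. Start with $c_0=(F,\varnothing)$ and $p_0=p$. Each step performs one of the following countably many tasks. Every task is eventually performed, and those of type ii) infinitely often.
\begin{enumerate}[i)]
\item Given $s\in T_\delta$ outside the domain of $g_n$, add $s$ to $X_n$. Extend $p_n$ within $P_{g_n}$ to a height $\alpha$ at which $s$ differs from all members of that domain. By Lemma \ref{lm:classes}, choose $u\in U_\delta$ above the image of $s\uhr\alpha$ whose class $K$ is not yet a vertex. Add the link $(s,u)$ and a finite set $Y\subseteq K$ with $u\in N[Y]$. Symmetrically, put a given $u\in U_\delta$ into the range, using (G3).
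\item Given $t\in T\cap M$, add to $X_n$ a node above $t$ whose class is not yet a vertex.
\item Given $l\le n$ and a dense open $D\subseteq P_{g_l}$ in $N[X_l]$, extend $p_n$ to a member of $D\cap P_{g_n}$. This is possible by Lemma \ref{lm:forest}.
\end{enumerate}
Then $\hat g=\bigcup_n g_n$ is a forest and a bijection from $T_\delta$ onto $U_\delta$. The heights of the $p_n$ are cofinal in $\delta$, and $q=\hat g\cup\bigcup_np_n$ is a condition of height $\delta$. It is $(M,P)$-generic by iii) with $l=0$.

Call a configuration $(X,g)$ \emph{closed} if $g\subseteq\hat g$ and any two of its vertices that are connected in $\hat g$ are connected in $g$. Every $c_n$ is closed, and every closed configuration is $\sqsubseteq c_n$ for large $n$. So Lemma \ref{lm:forest} and iii) give:
\begin{quote}
$(\dagger)$ If $(X,g)$ is closed and $D\in N[X]$ is dense open in $P_g$, then $q$ extends a member of $D$.
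\end{quote}

\subsection{Adding an isomorphism: the new classes}

Let $f\supseteq q$ be a generic isomorphism. As $q$ is generic for $M$, the cardinal $\omega_1$ is preserved.

Let $R\in M$ be thin and $\bar r\in R_\delta$. The coordinates of $\bar r$, with no links, form a closed configuration, since it has only one vertex. By $(\dagger)$, the part of $f$ below level $\delta$ is generic over $N[\bar r]$. Hence $\bar r$ is generic over $M[f]$. This proves (1).

The \emph{new classes} are the unions of the connected components of $\hat g$. As all $c_n$ are closed, they satisfy (3) and, by the tasks ii), also (G3). To verify (G1) and (G2) we need new thin trees.

Let $(X,g)$ be a closed configuration with vertices $K_0,\dots,K_m$. Let $\bar x_i$ enumerate $X\cap K_i$, and put $\bar x=(\bar x_0,\dots,\bar x_m)$. A \emph{pattern} for the configuration consists of the following objects in $M$.
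\begin{itemize}
\item Thin trees $R_i$ such that $\bar x_i$ runs through $R_i$. We put $\Pi=R_0\otimes\dots\otimes R_m$.
\item A club $C\subseteq\omega_1$ such that every node of $\Pi\uhr C$ has pairwise distinct coordinates.
\item For each link $e=(s,u)\in g$, say from $K_i$ to $K_j$, two level and order preserving maps $\sigma_e:\Pi\uhr C\to T$ and $\tau_e:\Pi\uhr C\to U$. Here $\sigma_e$ is the projection to the coordinate at which $s$ occurs in $\bar x$. The value $\tau_e(\bar y)$ depends only on the block $\bar y_j$, and $\tau_e(\bar x\uhr\gamma)=u\uhr\gamma$ for $\gamma\in C\cap\delta$.
\end{itemize}
Patterns exist. Take the $R_i$ from (G1), and for each link take an $R_j$-name in $M$ for $u\in N[\bar x_j]$. Replace every $R_i$ by $R_i[\bar x_i\uhr\gamma]$ for a large $\gamma<\delta$. Then the coordinates are distinct from level $\gamma$ on, and the names are forced to be cofinal branches of $U$. Now apply Lemma \ref{lm:subtree}.b).

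Given a pattern, define in $M[f]$
$$B=\{\bar y\in\Pi\uhr C\mid f(\sigma_e(\bar y))=\tau_e(\bar y)\text{ for all }e\in g\}.$$
This set is downward closed in $\Pi\uhr C$. Let $A$ be the set of nodes of $\Pi$ that have extensions in $B$ on all higher levels in $C$. We have $\bar x\uhr\gamma\in B$ for all $\gamma\in C\cap\delta$. By elementarity $\bar x$ runs through $A$. In particular $A$ is non-empty, and so it is a subtree of $\Pi$.

\begin{lm}\label{lm:amalgam}
The tuple $\bar x$ is generic for $A$ over $M[f]$.
\end{lm}
\begin{proof}
Let $\dot D\in M$ be a name for a dense open subset of $\dot A$. Say that a condition $r$ \emph{settles} $\bar y\in\Pi$ if it forces ``$\bar y\notin\dot A$ or $\bar y\in\dot D$''. The conditions in $P_g$ which settle some $\bar x\uhr\gamma$, $\gamma<\delta$, form an open set in $N[X]$. By $(\dagger)$ it suffices to show that this set is dense in $P_g$.

Let $r\in P_g$. We may assume that $\alpha=\hgt r\in C$. Say that $r'$ \emph{matches} $\bar y\in\Pi\uhr C$ if both have the same height and $r'(\sigma_e(\bar y))=\tau_e(\bar y)$ for all $e\in g$. Let $E\in M$ be the set of those $\bar y$ which are matched and settled by a single $r'\le r$.

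We claim that $E$ is dense above $\bar x\uhr\alpha$. Let $\bar y\in\Pi\uhr C$ lie above this node. By the Extension Lemma some $r'\le r$ matches $\bar y$. If $r'$ forces $\bar y\notin\dot A$, then $\bar y\in E$. Otherwise there are $r''\le r'$ and $\bar y'$ above $\bar y$ such that $r''$ forces $\bar y'\in\dot D$. We may assume that $\hgt r''$ lies in $C$ and exceeds $\hgt\bar y'$. Now $r''$ forces $\bar y'\in\dot A$ and decides $\dot B$ up to its own height. So it matches some $\bar y''$ above $\bar y'$. It also settles $\bar y''$, because $\dot D$ is open. Thus $\bar y''\in E$.

By (G2), $\bar x\uhr\gamma\in E$ for some $\gamma<\delta$. A witness $r'\in M$ for this lies in $P_g$ and is as required.
\end{proof}

\begin{lm}\label{lm:thin}
If the configuration is connected, then $A$ is a thin tree.
\end{lm}
\begin{proof}
Let $\bar y\in A_\delta$. Then $\bar y\in B$, as $\delta\in C$. Each block $\bar y_i$ lies in one old class $K_i'$. If $e\in g$ goes from $K_i$ to $K_j$, then $e'=(\sigma_e(\bar y),\tau_e(\bar y))$ is a link in $\hat g$ from $K'_i$ to $K'_j$. Different $e$ give different $e'$, since $\bar y$ has distinct coordinates. If we had $K_i'=K_j'$ for some $i\ne j$, the path from $K_i$ to $K_j$ in $g$ would become a closed walk in $\hat g$ without repeated edges. This is impossible in a forest.

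So the coordinates of $\bar y$ and the links $e'$ form a connected, hence closed, configuration. Our pattern is also a pattern for this configuration and yields the same tree $A$. By Lemma \ref{lm:amalgam}, $\bar y$ is generic for $A$ over $M[f]$. Thus $A$ is Souslin.

We have also seen that every node of $A_\delta$ lies in one new class. Suppose that the projection of $A$ to two coordinates contains a cone of $T^2$. By elementarity we may take its root in $M$. By (G3) for the new classes, this cone contains a pair of level $\delta$ from two different new classes. This pair is the projection of a node of $A_\delta$, a contradiction.
\end{proof}

Finally, let finitely many tuples from distinct new classes be given. They are contained in some $X_n$, and then in distinct components of $c_n$. A pattern for $c_n$ restricts to patterns for its components, and its tree $A$ is, up to the order of coordinates, the product of their trees. By Lemma \ref{lm:thin} these factors are thin, which gives (G1). Lemma \ref{lm:amalgam} and Remark \ref{rem:good}(2) give (G2). This completes the proof of the Step Lemma. \qed

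\section{The iteration}

An \emph{admissible iteration} is a countable support iteration $(P_\alpha,\dot Q_\alpha)$ in which every $\dot Q_\alpha$ is forced to be admissible (and trivial, should $T$ have ceased to be Souslin). Since the iterands are separative, a condition $p\in P_\alpha$ lies in the generic filter $G_\alpha$ as soon as $p\uhr(\xi+1)\in G_{\xi+1}$ for all $\xi$ in its support.

The Step Lemma applies only to good models, and we do not claim that the iterands are proper. We therefore prove the preservation of cardinals directly.

\subsection{Preservation of goodness}

The limit case of the next lemma adapts the proof that Souslin trees are preserved at limits of proper iterations \cite{AS93,Mi}. Let $M$ contain an admissible iteration. For $\beta\in M$, call $q\in P_\beta$ \emph{good} if it is $(M,P_\beta)$-generic and forces that $T$ is Souslin and $M[\dot G_\beta]$ is good.

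\begin{lm}\label{lm:iteration}
Let $\beta\le\alpha$ be in $M$ and let $q\in P_\beta$ be good. Let $\dot p$ and $\dot F$ be $P_\beta$-names such that $q$ forces that $\dot p\in P_\alpha\cap M$, that $\dot p\uhr\beta\in\dot G_\beta$, and that $\dot F\subseteq T_\delta$ is finite. Then there is a good $q^+\in P_\alpha$ with $q^+\uhr\beta=q$ which forces $\dot p\in\dot G_\alpha$ and forces (1) and (3) of the Step Lemma for the passage from $M[\dot G_\beta]$ to $M[\dot G_\alpha]$.
\end{lm}
\begin{proof}
We use induction on $\alpha$ and may assume $\beta<\alpha$. If $\alpha=\gamma+1$, apply the induction hypothesis up to $\gamma$ and then the Step Lemma in $V[G_\gamma]$.

Let $\alpha$ be a limit. Choose $\beta=\alpha_0<\alpha_1<\dots$ in $M$, cofinal in $M\cap\alpha$, and write $M_n=M[G_{\alpha_n}]$. Enumerate $T_\delta$ as $(z_n)$, and the dense open subsets of $P_\alpha$ in $M$ as $(E_n)$. Let $(t_n)$ list $T\cap M$ with infinite repetitions. Also list with infinite repetitions all quadruples $(\bar x_n,\gamma_n,\dot\Pi_n,\dot D_n)$ in which $\bar x_n$ is a finite tuple from $T_\delta$, $\gamma_n\in M\cap\alpha$, $\dot\Pi_n\in M$ is a $P_{\gamma_n}$-name for a subtree of a finite power of $T$, and $\dot D_n\in M$ is a $P_\alpha$-name for a dense open subset of $\dot\Pi_n$.

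We construct good $q_n\in P_{\alpha_n}$ and $P_{\alpha_n}$-names $\dot p_n,\dot F_n$, starting from $q_0=q$, $\dot p_{-1}=\dot p$ and $\dot F_{-1}=\dot F$. Suppose that $q_n$ forces $\dot p_{n-1}\uhr\alpha_n\in\dot G_{\alpha_n}$, and work in $V[G_{\alpha_n}]$ with $q_n\in G_{\alpha_n}$. Make the following choices.
\begin{itemize}
\item The finite set $F_n\supseteq F_{n-1}\cup\{z_n\}$ contains a node above $t_n$ whose class for $M_n$ is disjoint from $F_{n-1}$.
\item The condition $p_n\le p_{n-1}$ lies in $E_n\cap M$, and $p_n\uhr\alpha_n\in G_{\alpha_n}$. If $\gamma_n\le\alpha_n$ and $\bar x_n$ is generic for $\Pi_n$ over $M_n$, then $p_n$ forces some $\bar x_n\uhr\gamma$, $\gamma<\delta$, into $\dot D_n$.
\end{itemize}
The last demand can be met because the set
$$\{\bar y\in\Pi_n\mid\text{some }p'\le p_{n-1}\text{ in }E_n\text{ with }p'\uhr\alpha_n\in G_{\alpha_n}\text{ forces }\bar y\in\dot D_n\}$$
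is dense in $\Pi_n$ and lies in $M_n$, and $M_n\cap V=M$. Obtain $q_{n+1}$ by applying the induction hypothesis to $q_n$, $\dot p_n\uhr\alpha_{n+1}$ and $\dot F_n$.

Let $q^+=\bigcup_nq_n$. It forces every $\dot p_n$ into $\dot G_\alpha$, because the support of $p_n$ is contained in $M$. So it is $(M,P_\alpha)$-generic. Let $G_\alpha$ contain $q^+$. The construction ensures:
\begin{quote}
$(*)$ A tuple from $T_\delta$ which is generic for a tree $\Pi\in M_l$ over every $M_n$, $n\ge l$, is generic for $\Pi$ over $M[G_\alpha]$.
\end{quote}
A thin tree $R\in M_l$ is Souslin in every $V[G_{\alpha_n}]$, $n\ge l$, by the induction hypothesis. By $(*)$ all nodes of $R_\delta$ are generic over $M[G_\alpha]$. So $R$ is Souslin in $V[G_\alpha]$.

By Remark \ref{rem:good}(3), the partitions for the $M_n$ become coarser as $n$ grows. On $F_l$ they agree for all $n\ge l$, and on $F$ they all agree. Put two nodes into one class if they are in one class for some $M_n$. A finite tuple from one class runs through a thin tree in some $M_l$, which gives (G1). Finitely many tuples from distinct classes are contained in some $F_l$. They then lie in distinct classes for all $M_n$, $n\ge l$, and (G2) follows from $(*)$. The choice of the $F_n$ gives (G3).
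\end{proof}

\begin{cor}\label{cor:preserve}
If $T$ is free in the ground model, then every stage $P_\alpha$ of an admissible iteration is proper. For $\beta\le\alpha$, it forces that all thin trees of $V[G_\beta]$, including $T$, are still thin.
\end{cor}
\begin{proof}
Let $M$ contain the iteration, $\alpha$, $\beta$, a given condition and a given name for a thin tree. By Remark \ref{rem:good}(1), the trivial condition of $P_0$ is good. Apply Lemma \ref{lm:iteration} from $0$ to $\beta$ and then from $\beta$ to $\alpha$.
\end{proof}

\subsection{The chain condition}

We use Shelah's argument with isomorphic models (cf.\ \cite{Ab}), which needs only the properness of $P_\alpha$ itself.

\begin{lm}\label{lm:size}
Assume CH and let $T$ be free. For $\alpha<\omega_2$, the stage $P_\alpha$ of an admissible iteration has a dense subset of size at most $\aleph_1$.
\end{lm}
\begin{proof}
Fix a surjection $e:\omega_1\to\alpha+1$. For $p\in P_\alpha$ choose $M_p$ containing $p$, $e$ and the iteration. Call $p$ and $p'$ similar if some isomorphism $h:M_p\to M_{p'}$ maps $p$ to $p'$ and fixes $e$ and the iteration. By CH there are at most $\aleph_1$ similarity types. By properness it suffices to show that an $(M_p,P_\alpha)$-generic $q\le p$ lies below every $p'$ similar to $p$.

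The map $h$ fixes $M_p\cap(\alpha+1)$ pointwise. Let $G_\alpha$ be generic with $q\in G_\alpha$. We show by induction on $\xi\in M_p\cap(\alpha+1)$ that
$$r\in G_\xi\iff h(r)\in G_\xi\qquad\text{for all }r\in P_\xi\cap M_p.$$
At limits this holds because the supports of $r$ and $h(r)$ are contained in $M_p$. If it holds at $\xi$, then $G_\xi$ is generic over both models, and $h$ extends to an isomorphism $M_p[G_\xi]\to M_{p'}[G_\xi]$. This isomorphism fixes hereditarily countable sets, in particular the conditions of $Q_\xi$. So $r(\xi)$ and $h(r)(\xi)$ have the same value, which gives the claim at $\xi+1$. Thus $q$ forces $p'\in\dot G_\alpha$, and $q\le p'$ by separativity.
\end{proof}

\section{The model}

\begin{thm}\label{thm:unique}
Assume GCH and $\dia$. There is a proper, $\aleph_2$-c.c.\ forcing extension which has a Souslin $\Q$-tree and in which any two Souslin $\Q$-trees are isomorphic.
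\end{thm}
\begin{proof}
Let $T$ be a free Souslin $\Q$-tree. We define an admissible iteration of length $\omega_2$. At each stage a bookkeeping function presents a $\Q$-tree $U$.
\begin{enumerate}[a)]
\item If $U$ is covered, we force with $\Iso(T,U)$.
\item Otherwise, if $\Sp(U(u))$ is admissible for some $u\in U$, we use one such forcing.
\item Otherwise we use the trivial forcing.
\end{enumerate}
By Corollary \ref{cor:preserve}, $P_{\omega_2}$ is proper and keeps $T$ Souslin. By Lemma \ref{lm:size} and \cite[Theorem 16.30]{Je} it is $\aleph_2$-c.c. So every $\Q$-tree of the final model appears at some stage $\alpha<\omega_2$, and each such stage has only $\aleph_2$ nice names for subsets of $\omega_1$. We can therefore arrange that every $\Q$-tree of the final model is presented unboundedly often.

A forcing that adds a cofinal branch to a tree over one model also does so over larger models, and thin trees stay thin. Hence a Souslin $\Q$-tree of the final model that is covered at some stage is covered at all later stages. It is then made isomorphic to $T$.

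This applies to $T$ itself, so $\Iso(T,T)$ is used unboundedly often. It also applies to a $\Q$-tree isomorphic to a club restriction of a thin tree $R$, which is covered by means of the trees $R[\bar r]$. Thus every thin tree of an intermediate model is forcing equivalent to $T$ from some stage on.

Now let $U$ be any Souslin $\Q$-tree of the final model, and suppose that it is covered at no stage. Consider a stage at which $U$ is presented, and fix $u\in U$. Case b) does not apply, since $U$ stays Souslin. So some condition in a product of thin trees $R_0\otimes\dots\otimes R_k$ forces that $U$ has a cofinal branch through $u$. After replacing the $R_i$ by suitable $R_i[\bar r_i]$, every condition forces this. By the preceding paragraph, $T^{k+1}$ forces it from some stage on.

If $k\ge1$, we can lower the exponent. Let $\gamma$ be such a stage with $Q_\gamma=\Iso(T,T)$, and let $f$ be the automorphism added there. Let $\bar b=(b_0,\dots,b_{k-1})$ be $T^k$-generic over $V[G_\gamma][f]$. Then $f$ is $Q_\gamma$-generic over $V[G_\gamma][\bar b]$. By the Extension Lemma, any condition $p$ can be extended so as to map a node of $b_0$ to any prescribed node above $p(b_0\uhr\hgt p)$. Hence the image of $b_0$ under $f$ is $T$-generic over $V[G_\gamma][\bar b]$. So $V[G_{\gamma+1}][\bar b]$ contains a $T^{k+1}$-generic filter over $V[G_\gamma]$, and therefore a cofinal branch of $U$ through $u$.

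After $k$ such steps, $T$ itself forces that $U$ has a cofinal branch through $u$. As $U$ has only $\aleph_1$ nodes, there is a stage below $\omega_2$ at which this holds for all $u\in U$. At that stage $U$ is covered, a contradiction. So every Souslin $\Q$-tree of the final model is isomorphic to $T$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Apply Theorem \ref{thm:unique} over $L$. The extension has a Souslin tree and hence a Souslin line. By Lemma \ref{lm:line}, every Souslin line is isomorphic to the completion of $(T\setminus\{\varnothing\},\lex)$. Every normal $\aleph_0$-splitting Souslin tree is tree isomorphic to a $\Q$-tree and hence to $T$. Every $\aleph_1$-Souslin algebra is the regular open algebra of such a tree, so it is isomorphic to $\RO T$. This includes the non-trivial relative algebras of $\RO T$, which is therefore homogeneous.
\end{proof}

\begin{cor}
The Schr\"oder-Bernstein Property for $\aleph_1$-Souslin algebras is independent of ZFC together with the existence of a homogeneous $\aleph_1$-Souslin algebra. The same holds for the class of homogeneous $\aleph_1$-Souslin algebras.
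\end{cor}
\begin{proof}
It fails under $\dia$ by Theorem A, and it holds in the model of Theorem B.
\end{proof}

\section{Concluding remarks}

In the model of Theorem B the Souslin line is isomorphic to its reverse and to each of its non-empty open intervals. There is no rigid $\aleph_1$-Souslin algebra, and by Theorem A and Proposition \ref{prp:free} there is neither a tail-uniform nor a free Souslin tree.

We leave three questions open. The specializing forcings add reals, and we do not know whether a unique Souslin line is compatible with CH. Theorem B says nothing about c.c.c., $\aleph_0$-distributive algebras that need more than $\aleph_1$ complete generators, and we do not know whether these can be excluded as well. Finally, Part 2 is specific to $\aleph_1$, and we do not know whether there can be exactly one $\aleph_2$-Souslin algebra.

\end{document}
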